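\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cantor}{\{0,1\}^{\NN}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Effective zero-dimensional extensions beyond recursively presented groups}
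\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Carrasco-Vargas and Rojas proved that every effective dynamical system of a finitely generated, recursively presented group is a factor of a zero-dimensional one. We characterize the finitely generated groups for which this conclusion holds, and show that for them the factor map can always be taken computable. The class is strictly larger than that of recursively presented groups, but it does not contain every group: we construct a solvable self-simulable group with an effective system that is not a factor of any subshift of finite type. We also show that, for every infinite recursively presented group, the factors of effective systems form a complete analytic set. In particular, on self-simulable recursively presented groups no Borel condition characterizes the factors of subshifts of finite type.
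\end{abstract}

\maketitle

\section{Introduction}

Since Hochman's work on multidimensional symbolic dynamics~\cite{Hochman}, computability has been a main tool for deciding which dynamical systems are topological factors of subshifts of finite type (SFTs). The strongest results concern the \define{self-simulable} groups of Barbieri, Sablik and Salo~\cite{BSS}, such as $F_2\times F_2$ and $\operatorname{GL}_5(\ZZ)$. By definition, on such a group every computable action on an effectively closed subset of $\Cantor$ is a factor of an SFT. We call an action of this kind an \define{effective Cantor action}.

To apply these results on other spaces one needs a zero-dimensional extension which retains computability. Hochman built such extensions for effective attractors in $\RR^d$~\cite{HochmanUniv}. The general statement is due to Barbieri, Carrasco-Vargas and Rojas. They call an action an \define{effective dynamical system} (EDS) if it is conjugate to a computable action on a recursively compact subset of a computable metric space. Their main theorem~\cite[Theorem A]{BCR} says that, if $\Gamma$ is finitely generated and recursively presented, then every EDS of $\Gamma$ is a factor of an effective Cantor action. There is one hypothesis on the group and one on the action, and we examine both.

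\begin{question}
For which groups, and for which actions, does an effective zero-dimensional extension exist?
\end{question}

Our main result is a necessary and sufficient condition on the group. Write $\Gamma=F/N$ with $F$ a free group of finite rank. For subsets $U_1,U_2,\dots$ of $F$ containing the identity, put $U_1U_2\cdots=\bigcup_{n\geq1}U_1\cdots U_n$. We abbreviate recursively enumerable to r.e.

\begin{maintheorem}\label{thm:A}
For a finitely generated group $\Gamma=F/N$ the following are equivalent.
\begin{enumerate}
\item Every EDS of $\Gamma$ is a topological factor of an effective Cantor action of $\Gamma$.
\item Every computable action of $\Gamma$ on a recursively compact set is a factor of an effective Cantor action of $\Gamma$ through a computable factor map.
\item For every uniformly r.e.\ sequence $(U_n)_{n\geq1}$ of subsets of $F$, each containing $N$, there is an r.e.\ subgroup $H\leqslant F$ with $N\subset H\subset U_1U_2\cdots$.
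\end{enumerate}
\end{maintheorem}

When these conditions hold we say that $\Gamma$ has the \define{extension property}. If $\Gamma$ is recursively presented, then $H=N$ witnesses (3), and we recover the theorem of~\cite{BCR}. The main point of the proof is that a single subgroup $H$, inside a sufficiently thin product set, produces subgroups with arbitrarily small orbits, uniformly and at a computable rate.

Condition (3) can be checked in practice. Call a subgroup of $\Gamma$ r.e.\ if its preimage in $F$ is. Say that $L\leqslant\Gamma$ has \define{computably bounded torsion} if there is a computable $\beta\colon\NN\to\NN$ such that every finite subgroup of $L$ generated by elements of length at most $n$ has order at most $\beta(n)$.

\begin{maintheorem}\label{thm:B}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item If $\Gamma$ has a locally finite r.e.\ subgroup with computably bounded torsion, then $\Gamma$ has the extension property.
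\item If $\Gamma$ has co-r.e.\ word problem and computably bounded torsion, then the converse of (1) holds. In particular, a torsion-free group with co-r.e.\ word problem has the extension property if and only if it is recursively presented.
\end{enumerate}
\end{maintheorem}

Part (1) covers every finitely generated group which has an abelian normal subgroup of finite exponent with recursively presented quotient. Some of these groups act faithfully and computably on the Hilbert cube without being recursively presented (Example~\ref{ex:cube}). On the other hand, the hypothesis on the group cannot simply be deleted, even for actions on an interval (Example~\ref{ex:interval}). Groups with co-r.e.\ word problem and no faithful action by computable permutations were found by Morozov~\cite{Morozov}, see also~\cite{Darbinyan}. In our examples a faithful computable action does exist, and the obstruction arises on passing to dimension zero.

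Theorems B and C of~\cite{BCR} imply that on a recursively presented self-simulable group every EDS, and every finitely presented algebraic action, is a factor of an SFT. The first assertion remains true under the extension property (Corollary~\ref{cor:simulation}). Both fail for general groups.

\begin{maintheorem}\label{thm:C}
There is a two-generated, torsion-free, solvable group $\Gamma$ of derived length three which is self-simulable, and which has an EDS and a finitely presented algebraic action that are not factors of any $\Gamma$-SFT.
\end{maintheorem}

The derived length is optimal, since finitely generated metabelian groups satisfy the maximal condition on normal subgroups~\cite{Hall} and are therefore recursively presented.

We then turn to the hypothesis on the action. Factors of an EDS need not be effective, and~\cite{BCR} asks whether every \define{weak effective dynamical system} (WEDS), that is, every inverse limit of effective subshifts, is a factor of an EDS. Barbieri and Poirier~\cite{BP}, using universality considerations as in~\cite{HochmanUniv}, answered negatively for groups with decidable word problem and undecidable domino problem. We answer negatively for all infinite recursively presented groups, including $\ZZ$, and show that no other Borel condition can take the place of weak effectiveness. Let $\mathcal S(\Gamma)$ be the space of nonempty closed invariant subsets of $(\Cantor)^\Gamma$ with the Hausdorff topology. Every zero-dimensional action is conjugate to one of its elements.

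\begin{maintheorem}\label{thm:D}
Let $\Gamma$ be infinite, finitely generated and recursively presented. There is a continuous map $T\mapsto W_T$ from nonempty trees on $\NN$ to $\mathcal S(\Gamma)$ such that every $W_T$ is a WEDS, and $W_T$ is a factor of an EDS if and only if $T$ has an infinite branch. The factors of effective dynamical systems form a complete analytic subset of $\mathcal S(\Gamma)$. If $\Gamma$ is self-simulable, so do the factors of SFTs.
\end{maintheorem}

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} gives a criterion for an individual action and proves Theorem~\ref{thm:A}. Section~\ref{sec:groups} contains Theorem~\ref{thm:B} and examples. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:simu} and~\ref{sec:factors}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and actions}
Throughout, $\Gamma=F/N$, the set $S$ consists of a free basis of $F$ and its inverses, and $|\cdot|$ is word length. The word problem is the set $N$, and $\Gamma$ is recursively presented when $N$ is r.e. We identify actions of $\Gamma$ with actions of $F$ in which $N$ acts trivially. Phase spaces are nonempty, compact and metrizable. The shift action is $(gx)(h)=x(g^{-1}h)$.

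\subsection{Computability}
A compact subset of a computable metric space is \define{recursively compact} if one can semi-decide whether a finite family of basic balls covers it. An action is \define{computable} if each generator acts by a computable map. We use the following facts from~\cite[Sections 3 and 7]{BCR}.
\begin{itemize}
\item[(E1)] Recursive compactness passes, uniformly, to effectively closed subsets, to computable images, and to products of uniform sequences of bounded diameter. Emptiness of a recursively compact set is semi-decidable. In a recursively compact space, recursively compact subsets are effectively closed.
\item[(E2)] A zero-dimensional recursively compact set is computably homeomorphic to an effectively closed subset of $\Cantor$.
\item[(E3)] If $\Gamma$ is recursively presented, a subshift defined by an r.e.\ list of forbidden patterns, with supports given by words, is effective, that is, an EDS. In particular SFTs are effective.
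\end{itemize}
We fix an injective computable enumeration $k_1,k_2,\dots$ of the halting set $K\subset\NN$.

\begin{lemma}\label{lem:stab}
Let $\Gamma\acts Z$ be an effective Cantor action. The sets
\[\Stab_m(Z)=\{h\in F:(hz)_i=z_i\text{ for all }z\in Z\text{ and }i<m\}\]
are uniformly r.e.\ subgroups of $F$ containing $N$.
\end{lemma}

\begin{proof}
They are clearly subgroups containing $N$. The set of $z\in Z$ such that $hz$ and $z$ differ in one of the first $m$ coordinates is effectively closed, uniformly in $h$ and $m$. By (E1) its emptiness is semi-decidable.
\end{proof}

\section{Groups whose EDS are factors of effective Cantor actions}\label{sec:main}

For a computable action on a recursively compact set $X$, define its \define{displacement function} by
\[\ell(w)=\max_{x\in X}d(wx,x),\qquad w\in F.\]
It vanishes on $N$ and satisfies $\ell(w^{-1})=\ell(w)$ and $\ell(vw)\leq\ell(v)+\ell(w)$. By (E1), the relation $\ell(w)<q$ is semi-decidable for rational $q$.

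\subsection{A criterion for a single action}
We adapt the subshift covers of~\cite[Section 4]{BCR}, replacing the relations of $\Gamma$ by a different subgroup at each scale.

\begin{proposition}\label{prop:single}
A computable action $\Gamma\acts X$ on a recursively compact set is a factor of an effective Cantor action through a computable map if and only if there are uniformly r.e.\ subgroups $N\leqslant H_k\leqslant F$, $k\in\NN$, with $\ell\leq2^{-k}$ on $H_k$.
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to X$ be a computable factor map. Consider the pairs $(z,z')\in Z^2$ which agree on the first $m$ coordinates and satisfy $d(\pi z,\pi z')\geq2^{-k}$. This set is empty for large $m$, and by (E1) we can compute such an $m=m(k)$. Then $H_k=\Stab_{m(k)}(Z)$ works.

Conversely, compute finite sets $A_k$ of basic points such that the balls $B(a,2^{-k})$, $a\in A_k$, cover $X$. Let $R$ be the set of $(x,z)\in X\times\prod_kA_k^F$ such that
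\begin{equation}\label{eq:R}
d(z_k(g),g^{-1}x)\leq2^{1-k}\quad\text{and}\quad z_k(gh)=z_k(g)\qquad(k\in\NN,\ g\in F,\ h\in H_k).
\end{equation}
It is $F$-invariant and recursively compact, and hence so is its projection $Z$ to the second factor. The normal subgroup $N$ lies in every $H_k$, so it acts trivially on $Z$. By~\eqref{eq:R}, $R$ is the graph of the computable equivariant map $\pi(z)=\lim_kz_k(1)$ from $Z$ to $X$.

To see that $\pi$ is onto, fix $x\in X$. For each $k$ and each left coset of $H_k$, choose a representative $g$ and a point $a\in A_k$ with $d(a,g^{-1}x)<2^{-k}$. Let $z_k$ equal $a$ on $gH_k$. For $h\in H_k$ we have $d(a,h^{-1}g^{-1}x)<2^{-k}+\ell(h)\leq2^{1-k}$, so $(x,z)\in R$. We conclude with (E2).
\end{proof}

\subsection{From one subgroup to all scales}
A subgroup generated by elements of tiny displacement may contain elements of large displacement. We prevent this by working inside a set on which the values of $\ell$ have gaps.

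\begin{lemma}\label{lem:gaps}
Suppose that $\Gamma$ satisfies condition (3) of Theorem~\ref{thm:A}, and let $\ell$ be the displacement function of a computable action. Then there are uniformly r.e.\ subgroups $N\leqslant H_k\leqslant F$ with $\ell\leq2^{-k}$ on $H_k$.
\end{lemma}

\begin{proof}
Let $(n_j,w_j)_{j\geq1}$ be a computable enumeration of $\NN_{\geq1}\times F$ without repetitions. For a finite set $J$ of indices, let $w_J$ be the product of the $w_j$, $j\in J$, in increasing lexicographic order of $(n_j,j)$. Put $P_k=\{w_J:J\subset\{1,\dots,k\}\}$, so that $|P_k|\leq2^k$. Call $j$ \emph{good} if
\[\ell(p^{-1}w_jp)<4^{-j}\quad\text{for all }p\in P_{j-1},\]
and let $U_n=\{w_j:j\text{ is good and }n_j=n\}$. These sets are uniformly r.e. They contain $N$, because $j$ is good whenever $w_j\in N$.

Every $u\in U_1U_2\cdots$ equals $w_J$ for a finite set $J$ of good indices. Let $j=\max J$, and let $p\in P_{j-1}$ be the product of the factors to the right of $w_j$. Then $w_J=w_{J\setminus\{j\}}\,p^{-1}w_jp$, so $|\ell(w_J)-\ell(w_{J\setminus\{j\}})|<4^{-j}$. Removing in decreasing order all indices larger than $k$, we obtain
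\begin{equation}\label{eq:gaps}
\operatorname{dist}\bigl(\ell(u),\ell(P_k)\bigr)<4^{-k}\qquad(u\in U_1U_2\cdots,\ k\geq1).
\end{equation}

Take $H$ as in (3), and let $G_k$ be the subgroup generated by $\{h\in H:\ell(h)<4^{-k}\}$. These subgroups are uniformly r.e.\ and contain $N$. Write $h\in G_k$ as a product $h_1\cdots h_r$ of such generators. The numbers $\ell(h_1\cdots h_i)$ go from $0$ to $\ell(h)$ in steps smaller than $4^{-k}$. All the partial products belong to $H$, so they satisfy~\eqref{eq:gaps}. Hence $[0,\ell(h)]$ is covered by $2^k$ intervals of radius $2\cdot4^{-k}$, which gives $\ell(h)\leq2^{2-k}$. Put $H_k=G_{k+2}$.
\end{proof}

\subsection{Proof of the main result}
It remains to build an EDS from a sequence $(U_n)$. The construction is in the spirit of the Birkhoff--Kakutani metrization theorem, of which an effective version appears in~\cite{KMN}. Infinite product sets are a standard tool for constructing group topologies, see~\cite{PZ}.

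\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:gaps} and Proposition~\ref{prop:single} show that (3) implies (2), and clearly (2) implies (1). Assume (1) and let $(U_n)$ be as in (3). The sets
\[V_n=\{w\in F:g^{-1}w^{\pm1}g\in U_1\cap\dots\cap U_n\text{ whenever }|g|\leq n\}\]
are symmetric, uniformly r.e., and contain $N$. Define
\[X=\{x\in[0,1]^F:|x(gw)-x(g)|\leq|w|/n\text{ for all }g\in F,\ n\geq1,\ w\in V_n\}.\]
This set is effectively closed and shift-invariant. Since $N\subset V_n$ for all $n$, the subgroup $N$ acts trivially, so $X$ is an EDS of $\Gamma$. It contains the function
\[\lambda(g)=\min\Bigl(1,\ \inf\Bigl\{\sum_{j=1}^r\frac{|w_j|}{n_j}:r\geq0,\ g=w_1\cdots w_r,\ w_j\in V_{n_j}\setminus\{1\}\Bigr\}\Bigr),\]
and $\lambda(1)=0$.

Let $\pi\colon Z\to X$ be a factor map from an effective Cantor action. Choose $m$ such that $|\pi(z)(1)-\pi(z')(1)|<1$ whenever $z,z'$ agree on the first $m$ coordinates, and let $H=\Stab_m(Z)$. Take $z$ with $\pi(z)=\lambda$. For $h\in H$ we have $\lambda(h)=\pi(h^{-1}z)(1)<1$. Thus $h=w_1\cdots w_r$ with $w_j\in V_{n_j}\setminus\{1\}$ and $\sum_j|w_j|/n_j<1$.

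We show by induction on $r$ that every such product lies in $U_1\cdots U_r$, the case $r=0$ being trivial. Choose $j$ with $n_j$ maximal, and let $g=w_{j+1}\cdots w_r$. Both $r$ and $|g|$ are at most $\sum_i|w_i|<n_j$, so $g^{-1}w_jg\in U_r$. Now
\[h=(w_1\cdots w_{j-1}w_{j+1}\cdots w_r)\,g^{-1}w_jg,\]
and the induction hypothesis applies to the first factor. Hence $H\subset U_1U_2\cdots$, and Lemma~\ref{lem:stab} gives (3).
\end{proof}

\section{Groups with and without the extension property}\label{sec:groups}

\subsection{Locally finite subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $L$ be the given subgroup, and let $w_1,w_2,\dots$ be a computable enumeration of its preimage in $F$. We can compute a bound $b_n$ for the order of the image $L_n$ of $\langle w_1,\dots,w_n\rangle$ in $\Gamma$. Let $C_n\subset F$ consist of all products of at most $b_n$ elements $g^{-1}w_n^{\pm1}g$, where each $g$ is a word of length at most $b_n$ in $w_1^{\pm1},\dots,w_n^{\pm1}$. This computable finite set maps onto the normal closure of $w_n$ in $L_n$.

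Given $(U_n)$, the set $I=\{n:C_n\subset U_n\}$ is r.e.\ and contains every $n$ with $w_n\in N$. So $H=\langle w_n:n\in I\rangle$ is r.e.\ and contains $N$. Let $G_n=\langle w_i:i\in I,\ i\leq n\rangle$. If $n\in I$ then $G_n\subset G_{n-1}C_nN$, and otherwise $G_n=G_{n-1}$. As $N$ is normal, induction gives $G_n\subset U_1\cdots U_nN\subset U_1\cdots U_{n+1}$. Hence $H\subset U_1U_2\cdots$.

(2) Let $\mathcal E$ be the family of finite subsets of $F$ that generate an infinite subgroup of $\Gamma$. It is r.e.: inequality in $\Gamma$ is semi-decidable, and it suffices to find more distinct elements than the torsion bound allows.

We construct $(U_n)$ in stages. At each stage we have finite sets $A_n\ni1$, almost all equal to $\{1\}$, and a finite set $P\subset F$, such that
\begin{equation}\label{eq:protect}
P\cap(A_1A_2\cdots)N=\varnothing.
\end{equation}
Since $A_1A_2\cdots$ is finite, this condition is semi-decidable. Start with $A_n=\{1\}$ and $P=\varnothing$, and carry out the following tasks one at a time, in a computable order.
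\begin{itemize}
\item For each pair $(n,w)$, search in parallel for a verification that $w\notin N$, and for a verification that~\eqref{eq:protect} persists when $w$ is added to $A_n$. If the second is found first, add $w$ to $A_n$. When $w\in N$ the second search succeeds, so the task always ends.
\item For each $E\in\mathcal E$, search for an element of $\langle E\rangle$ outside $(A_1A_2\cdots)N$ and add it to $P$. One exists because $\langle E\rangle$ has infinite image in $\Gamma$.
\end{itemize}
Let $U_n$ be the union of the sets $A_n$ over all stages. The $U_n$ are uniformly r.e.\ and contain $N$. By~\eqref{eq:protect}, $U_1U_2\cdots$ contains no subgroup $\langle E\rangle$ with $E\in\mathcal E$. So if $\Gamma$ has the extension property, the subgroup $H$ given by Theorem~\ref{thm:A} has locally finite image in $\Gamma$. If $\Gamma$ is torsion-free this image is trivial, and $N=H$ is r.e.
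\end{proof}

\begin{example}\label{ex:cube}
An abelian normal subgroup of finite exponent is locally finite and has computably bounded torsion. It is r.e.\ when the quotient is recursively presented, and then Theorem~\ref{thm:B} applies.

For instance, write the elements of $Q=\ZZ\wr\ZZ$ as $(u,j)$, with $u\colon\ZZ\to\ZZ$ finitely supported. Consider the computable function
\[f(u,j)=(-1)^{|\{s\geq1\,:\,u(k_s)=s\}|}.\]
Let $\Gamma$ be the group of computable homeomorphisms of $[-1,1]^Q$ generated by the shifts and by pointwise multiplication by $f$. It has an abelian normal subgroup of exponent two with quotient $Q$, so it has the extension property. For $n\in\NN$, the shift which increments $u(n)$ commutes with multiplication by $f$ if and only if $n\notin K$. Hence $\Gamma$ is not recursively presented.
\end{example}

\subsection{Elements that no effective Cantor action detects}
We use Dekker's deficiency set~\cite{Dekker}. For $i\geq1$ let $\nu(i)$ be the least $s>i$ with $k_s<k_i$, or $\infty$ if there is none. The reals
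\[r_i=2^{-\nu(i)}\qquad(\text{with }2^{-\infty}=0)\]
are uniformly computable.

\begin{lemma}\label{lem:dekker}
The set $\{j:r_j=0\}$ is infinite and not r.e. If $r_j=0$, then $r_i\in2^{-j}\ZZ$ for every $i\leq j$.
\end{lemma}

\begin{proof}
For each $i$, the index $j\geq i$ minimizing $k_j$ has $r_j=0$, so the set is infinite. Suppose it is r.e. Given $n$, find $j$ in it with $k_j>n$. Then $n\in K$ if and only if $n\in\{k_1,\dots,k_j\}$, which would decide $K$.

Now let $r_j=0$ and $i<j$. If $k_j<k_i$, then $\nu(i)\leq j$. Otherwise $k_s>k_j>k_i$ for all $s>j$, so $\nu(i)\leq j$ or $\nu(i)=\infty$.
\end{proof}

\begin{lemma}\label{lem:invisible}
Let $g\in\Gamma$ and let $(w_i)$ be a computable sequence in $F$. Suppose that, in $\Gamma$, we have $w_i=1$ when $r_i=0$ and $w_i^{1/r_i}=g$ when $r_i\neq0$. Then $g$ acts trivially in every effective Cantor action of $\Gamma$.
\end{lemma}

\begin{proof}
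For such an action $Z$ and any $m$, the set $\{i:w_i\in\Stab_m(Z)\}$ is r.e.\ and contains every $i$ with $r_i=0$. By Lemma~\ref{lem:dekker} it also contains some $i$ with $r_i\neq0$. So $g$ preserves the first $m$ coordinates of every point of $Z$, and $m$ is arbitrary.
\end{proof}

\begin{example}\label{ex:interval}
Identify $[0,1]$ computably with $[-\infty,\infty]$, and let $t(x)=x+1$. Let $\phi^r$ be the flow given by $\phi^r(x)=\frac14(4x)^{2^r}$ on $I=[0,\frac14]$ and by the identity elsewhere. Let $u$ be a rational piecewise linear homeomorphism supported in $[-\frac12,\frac34]$ with $u(I)\cap I=\varnothing$. Let $f$ equal $t^i\phi^{r_i}t^{-i}$ on $I+i$ for each $i\geq1$, and the identity elsewhere. The group $\Gamma=\langle t,u,f\rangle$ acts computably.

The maps $\psi^r=\phi^ru\phi^{-r}u^{-1}$ form a flow, and comparing supports gives $[t^{-i}ft^i,u]=\psi^{r_i}$, where $[g,h]=ghg^{-1}h^{-1}$. By Lemma~\ref{lem:invisible}, the nontrivial element $\psi^1\in\Gamma$ acts trivially in every effective Cantor action, and hence in all their factors. So $\Gamma\acts[0,1]$ is not such a factor.
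\end{example}

\section{Simulation by subshifts of finite type}\label{sec:simu}

Given an epimorphism $\Lambda\to\Gamma$ of finitely generated groups, $\Lambda$ \define{simulates} $\Gamma$ if every effective Cantor action of $\Gamma$, viewed as a $\Lambda$-action, is a factor of a $\Lambda$-SFT. Composing factor maps gives the following extension of~\cite[Theorem B]{BCR}.

\begin{corollary}\label{cor:simulation}
Suppose that $\Gamma$ has the extension property. Then $\Lambda$ simulates $\Gamma$ if and only if every EDS of $\Gamma$, viewed as a $\Lambda$-action, is a factor of a $\Lambda$-SFT.
\end{corollary}

\begin{remark}
Following~\cite{BBSS}, $\Gamma$ is \define{strongly self-simulable} if, for every effective Cantor action of $F$, the action of $\Gamma$ on the set of $N$-fixed points is a factor of a $\Gamma$-SFT. On such a group every EDS is a factor of an SFT, with no further hypothesis. Indeed, taking $H_k=\{1\}$ in~\eqref{eq:R} gives an effective Cantor action of $F$. Its $N$-fixed points form the set obtained with $H_k=N$, and the proof that this set maps onto $X$ did not use enumerability.
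\end{remark}

\subsection{A solvable group}
The group of Theorem~\ref{thm:C} is a variant of Hall's centre-by-metabelian groups~\cite{Hall}. Let $A=\ZZ[\frac12]^2\subset\RR^2$, with the supremum norm and standard basis $e_1,e_2$. Define $\alpha\colon\ZZ\to A$ by
\[\alpha(8^i)=r_ie_1,\qquad\alpha(2\cdot8^i)=r_ie_2\qquad(i\geq1),\]
and $\alpha=0$ elsewhere. For finitely supported $u,u'\colon\ZZ\to\ZZ$ put $\gamma(u,u')=\sum_{i,j}u_iu'_j\,\alpha(j-i)$. As $\gamma$ is bilinear, the pairs $(v,u)$ with $v\in A$ form a nilpotent group $P$ under
\[(v,u)(v',u')=(v+v'+\gamma(u,u'),\,u+u').\]
Shifting $u$ is an automorphism of $P$. In the rest of this section $\Gamma=P\rtimes\langle t\rangle$ is the corresponding semidirect product with $\ZZ$. It is torsion-free, $A$ is central, and $\Gamma/A=\ZZ\wr\ZZ$.

Let $a=(0,\delta_0)$ and $a_m=t^mat^{-m}=(0,\delta_m)$. Then $[a,a_m]=\alpha(m)$ for $m\geq1$. By Lemma~\ref{lem:dekker} infinitely many $r_i$ are nonzero, and $\nu(i)>i$, so these commutators generate $A$. Thus $\Gamma=\langle a,t\rangle$. Lemma~\ref{lem:invisible} shows that the central subgroup $\ZZ^2\leqslant A$ acts trivially in every effective Cantor action of $\Gamma$.

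We will use the theorem of Aubrun and Sablik~\cite{AS} and of Durand, Romashchenko and Shen~\cite{DRS}: if $Y$ is an effective $\ZZ$-subshift, then the $\ZZ^2$-subshift $Y^\uparrow$ of configurations whose rows are all equal to one element of $Y$ is the letter-by-letter image of a $\ZZ^2$-SFT. The idea of computing in the cosets of a normal $\ZZ^2$ comes from~\cite{BS}.

\begin{proposition}\label{prop:ss}
The group $\Gamma$ is self-simulable.
\end{proposition}

\begin{proof}
Let $Z$ be an effective Cantor action, and regard $Z$ as a subset of the middle-thirds set in $[0,1]$. Say that $y\in\{0,1\}^\ZZ$ \emph{codes} $\theta\in[0,1]$ if
\[|y(i)+\dots+y(i+n-1)-n\theta|\leq1\qquad(i\in\ZZ,\ n\geq1).\]
This relation is effectively closed and shift-invariant, and it determines $\theta$ continuously from $y$. Every $\theta$ is coded by $i\mapsto\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor$.

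Let $Y$ be the set of triples $(y_1,y_a,y_t)$ for which there is $z\in Z$ such that $y_s$ codes $s^{-1}z$ for $s=1,a,t$. By (E1), $Y$ is an effective subshift. Let $\widehat Y\subset\Sigma^{\ZZ^2}$ be an SFT mapping letter by letter onto $Y^\uparrow$. Applying the letter map to $\xi\in\Sigma^\Gamma$ yields three functions $y_1,y_a,y_t\colon\Gamma\to\{0,1\}$. Define a $\Gamma$-SFT by requiring, for each $g\in\Gamma$, that
\[(\xi(gv))_{v\in\ZZ^2}\in\widehat Y,\qquad y_a(g)=y_1(ga),\qquad y_t(g)=y_1(gt).\]

For $\xi$ in this SFT, let $z_\xi(g)\in Z$ be the point coded by $(y_1(ge_1^i))_{i\in\ZZ}$. For $s\in\{a,t\}$ the sequence $(y_s(ge_1^i))_i$ codes $s^{-1}z_\xi(g)$. Since $e_1$ is central, it equals $(y_1(gse_1^i))_i$. Thus $z_\xi(gs)=s^{-1}z_\xi(g)$, and so $z_\xi(g)=g^{-1}z_\xi(1)$ for all $g$. It follows that the continuous map $\xi\mapsto z_\xi(1)$ is equivariant.

To see that it is onto, let $z\in Z$. The point $g^{-1}z$ depends only on the coset $g\ZZ^2$. Define $y_1$ on that coset to be constant in the direction $e_2$, with rows coding $g^{-1}z$, and set $y_s(g)=y_1(gs)$. By centrality, $(y_1,y_a,y_t)$ restricts to an element of $Y^\uparrow$ on every coset. Lifting to $\widehat Y$ coset by coset gives $\xi$ with $z_\xi(1)=z$.
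\end{proof}

\subsection{An EDS which is not a factor of an SFT}
Let
\[X=\{x\in[0,1]^\Gamma:|x(gv)-x(g)|\leq\|v\|\text{ for all }g\in\Gamma,\ v\in A\}.\]
We can decide whether a word represents an element of $A$, and if so compute that element as a point of $\RR^2$. So the same inequalities define an effectively closed subset of $[0,1]^F$. They force invariance under $N$, so this subset is conjugate to $X$. Hence $X$ is an EDS.

The next proof is a gluing argument of Garden of Eden type, similar to the one used for mirror shifts, see~\cite{BBSS}.

\begin{proposition}\label{prop:notfactor}
The action $\Gamma\acts X$ is not a factor of an SFT.
\end{proposition}

\begin{proof}
First, if $x,x'\in X$ and $x-x'$ tends to zero at infinity, then $x=x'$. Indeed, take distinct $v_n\in A$ with $\|v_n\|\to0$. For every $g$ we get $x(g)-x'(g)=\lim_n(x(gv_n)-x'(gv_n))=0$.

Next we construct F{\o}lner sets. Fix $j$ with $r_j=0$ and let $n=8^j$. By Lemma~\ref{lem:dekker}, $\alpha(m)\in2^{-j}\ZZ^2$ for all $m\leq n$. So the pairs $(v,u)$ with $v\in2^{-j}\ZZ^2$ and $u$ supported in $[0,n)$ form a subgroup of $P$. Being nilpotent, it contains a nonempty finite set $E$ with $|Ea_m^{\pm1}\setminus E|\leq|E|/n$ for $0\leq m<n$. Put $D=\bigsqcup_{0\leq m<n}Et^m$. Since $t^ma=a_mt^m$, we have
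\begin{equation}\label{eq:folner}
|Ds\setminus D|\leq|E|=8^{-j}|D|\qquad(s\in\{a^{\pm1},t^{\pm1}\}).
\end{equation}
Some $D'\subset D$ with $|D'|\geq4^{-j}|D|$ consists of elements whose coordinates $v$ are all congruent modulo $\ZZ^2$. Distinct elements of $D'$ in the same coset of $A$ differ by a vector of norm at least $1$. For $I\subset D'$, the function
\[x_I(g)=\min\bigl(\{1\}\cup\{\|v\|:v\in A,\ gv\in I\}\bigr)\]
therefore belongs to $X$, vanishes on $I$, and equals $1$ on $D'\setminus I$.

Suppose that $\pi\colon Y\to X$ is a factor map from an SFT $Y\subset\Sigma^\Gamma$. Choose a ball $B_\rho\subset\Gamma$ which supports the forbidden patterns of $Y$, and such that $|\pi(y)(1)-\pi(y')(1)|<1$ whenever $y,y'$ agree on $B_\rho$. Pick $y_I\in\pi^{-1}(x_I)$ for each $I$, and assume that $y_I$ and $y_J$ agree on $DB_{3\rho}\setminus D$. Let $y$ equal $y_J$ on $DB_\rho$ and $y_I$ elsewhere. Each set $gB_\rho$ either misses $DB_\rho$ or lies in $DB_{3\rho}$, so $y\in Y$.

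As $y$ and $y_I$ differ at finitely many sites, $\pi(y)-x_I$ tends to zero at infinity. Hence $\pi(y)=x_I$. As $y$ and $y_J$ agree on $DB_\rho$, we get $|x_I-x_J|<1$ on $D$, so $I=J$. This proves that $2^{|D'|}\leq|\Sigma|^{|DB_{3\rho}\setminus D|}$, and~\eqref{eq:folner} gives
\[4^{-j}\leq3\rho\,|B_{3\rho}|\,8^{-j}\log_2|\Sigma|.\]
This is false for large $j$, and there are infinitely many $j$ with $r_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Propositions~\ref{prop:ss} and~\ref{prop:notfactor}, $\Gamma$ is self-simulable and $X$ is the required EDS. In particular $\Gamma$ lacks the extension property, so it is not metabelian, and its derived length is three. The shift on $(\RR/\ZZ)^\Gamma$ is the algebraic action dual to the finitely presented module $\ZZ[\Gamma]$. It has infinite topological entropy. Since $\Gamma$ is amenable, it is not a factor of any subshift.
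\end{proof}

\section{Topological factors of effective dynamical systems}\label{sec:factors}

In this section $\Gamma$ is infinite and recursively presented. We first build a subshift whose effective extensions all share a defect. We then use this defect to encode trees.

\subsection{Paths and counters}
Consider configurations $x$ on $\Gamma$ in which every site carries either an arrow $s\in S$ or a stop sign, and may in addition be marked. An arrow $s$ at $g$ points to $gs$. Let $L_x(g)\in\NN\cup\{\infty\}$ be the number of arrows followed from $g$ before reaching a stop sign. Fix a computable bijection $(n,m)\mapsto p_{n,m}$ from $\NN^2$ to the primes. Let $X$ be the subshift in which every marked site $g$ satisfies
\[L_x(g)\in\{(p_{k_s,m})^s:s\geq1,\ m\in\NN\}\cup\{\infty\}.\]
This set of lengths is decidable, so $X$ is effective by (E3).

An \define{$(n,m)$-counter} for $x\in X$ is a map $c\colon\Gamma\to(\ZZ/p_{n,m}\ZZ)\cup\{\infty\}$ which vanishes at stop signs and satisfies $c(g)=c(gs)+1$ when $g$ carries the arrow $s$. Here $\infty+1=\infty$. The counter \define{rings} at $g$ if $g$ is marked and $c(g)=0$. The \define{canonical} counter is $L_x\bmod p_{n,m}$, with value $\infty$ where $L_x=\infty$. Every counter agrees with it wherever $L_x$ is finite. We record three facts.
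\begin{itemize}
\item[(C1)] If $n\notin K$, the canonical $(n,m)$-counter never rings.
\item[(C2)] At a given site, at most one canonical counter rings.
\item[(C3)] If $n\in K$ and $m\in\NN$, there is $x\in X$ all of whose $(n,m)$-counters ring at $1$.
\end{itemize}
For (C3), write $n=k_s$ and draw a geodesic of length $(p_{n,m})^s$ starting at $1$. Mark only the site $1$, and put stop signs at all sites without an arrow.

A \define{cover} is a pair $(Z,\pi)$, where $Z$ is an effective Cantor action and $\pi\colon Z\to X$ is a factor map. There are countably many covers, since $\pi$ is determined by a clopen partition. An $(n,m)$-counter \emph{over} $(Z,\pi)$ is a continuous equivariant map assigning to each $z\in Z$ an $(n,m)$-counter $c(z)$ for $\pi(z)$. Define the closed set
\[Q_{n,m}(Z,\pi)=\{z\in Z:c(z)\text{ rings at }1\text{ for every $(n,m)$-counter $c$ over }(Z,\pi)\}.\]
The next lemma uses the enumeration of local maps from~\cite{HochmanUniv}.

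\begin{lemma}\label{lem:defect}
For every cover there is $n\notin K$ such that $Q_{n,m}(Z,\pi)\neq\varnothing$ for all $m$.
\end{lemma}

\begin{proof}
A continuous equivariant map $c$ from $Z$ to a full shift is specified by $z\mapsto c(z)(1)$, which is a function of a finite prefix of $z$. It is a counter over $(Z,\pi)$ if and only if no $z\in Z$ violates the counter rule at the identity. By (E1) this is semi-decidable. So the sets $Q_{n,m}(Z,\pi)$ are intersections of uniformly r.e.\ families of clopen sets, and
\[\{n:Q_{n,m}(Z,\pi)=\varnothing\text{ for some }m\}\]
is r.e. By (C3) and the surjectivity of $\pi$, this set is disjoint from $K$. It cannot equal $\NN\setminus K$, which is not r.e.
\end{proof}

\subsection{A tree of subsequences}
Write $\NN^*$ for the set of finite words $\tau=\tau_0\cdots\tau_{|\tau|-1}$ over $\NN$.

\begin{lemma}\label{lem:subseq}
Let $q\colon\NN\to\Omega$ be a sequence in a compact metric space. There are pairwise disjoint infinite sets $M_\tau\subset\NN$ and points $\omega_\tau\in\Omega$, for $\tau\in\NN^*$, such that:
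\begin{enumerate}
\item $q(m)\to\omega_\tau$ as $m\to\infty$ in $M_\tau$;
\item $\omega_{\tau j}\to\omega_\tau$ as $j\to\infty$;
\item for all $i,a\in\NN$ there is an eventually periodic set $E\subset\NN$ such that, for all $\tau$ and $m\in M_\tau$, we have $m\in E$ if and only if $|\tau|>i$ and $\tau_i<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ZZ_2$ be the $2$-adic integers, and let $\Lambda\subset\Omega\times\ZZ_2$ be the set of limit points of the sequence $(q(m),m)$. It is compact and projects onto $\ZZ_2$. Remove from $\Lambda$ every relatively open set whose projection is countable. In the nonempty compact set that remains, each nonempty relatively open subset has uncountable projection. Each therefore contains two arbitrarily small closed balls with disjoint projections. Iterating, we get a Cantor set $P\subset\Lambda$ on which the projection is injective.

Identify $P$ with the Cantor space $(\NN\cup\{\infty\})^\NN$, and let $(\omega_\tau,\lambda_\tau)\in P$ correspond to $\tau\infty\infty\cdots$. Then (2) holds. Let $\tau^1,\tau^2,\dots$ list each word infinitely often. Choose $m_1<m_2<\cdots$ with $(q(m_l),m_l)$ within $1/l$ of $(\omega_{\tau^l},\lambda_{\tau^l})$, and put $M_\tau=\{m_l:\tau^l=\tau\}$. Then (1) holds.

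For (3), the set of sequences whose $i$-th entry is less than $a$ is clopen in $P$. By injectivity it is the preimage in $P$ of a clopen set $C\subset\ZZ_2$. The set $C\cap\NN$ is periodic, and for large $l$ we have $m_l\in C$ if and only if $\lambda_{\tau^l}\in C$. A finite modification of $C\cap\NN$ gives $E$.
\end{proof}

Let $\mathcal I$ be the countable set of triples $(Z,\pi,n)$ such that $(Z,\pi)$ is a cover and $n$ is as in Lemma~\ref{lem:defect}. Let $\Omega$ be the product, over $\mathcal I$, of the spaces of nonempty compact subsets of $Z$. Apply Lemma~\ref{lem:subseq} to
\[q(m)=(Q_{n,m}(Z,\pi))_{(Z,\pi,n)\in\mathcal I}.\]
We fix the resulting $M_\tau$ and $\omega_\tau$, and put $M=\bigcup_\tau M_\tau$.

\subsection{Encoding trees}
Let $T\subset\NN^*$ be a nonempty tree. Let $T^+$ be the tree of words which dominate, coordinate by coordinate, a word of $T$ of the same length. By K\"onig's lemma, $T^+$ has an infinite branch if and only if $T$ does. Define clopen sets
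\[\Phi_\tau=\{b\in\Cantor:b_0=0,\ \ b_{|\tau|+1}=b_{|\tau|},\ \text{ and }b_{|\tau|}=1\text{ if }\tau\notin T^+\}.\]
The system $W_T$ consists of all tuples $(x,(c_{n,m}),(b_n))$, indexed by $n\notin K$ and $m\in M$, such that:
\begin{itemize}
\item $x\in X$, each $c_{n,m}$ is an $(n,m)$-counter for $x$, and $b_n\colon\Gamma\to\Cantor$;
\item if $m\in M_\tau$ and $c_{n,m}$ rings at $g$, then $b_n(g)\in\Phi_\tau$.
\end{itemize}
The alphabet is a Cantor space which does not depend on $T$, so we regard $W_T$ as an element of $\mathcal S(\Gamma)$. By (C1), $W_T$ projects onto $X$.

\begin{lemma}\label{lem:weds}
Each $W_T$ is a WEDS, and $T\mapsto W_T$ is continuous.
\end{lemma}

\begin{proof}
Retain $x$, finitely many counters, and finitely many bits of the $b_n$, including all bits that the retained counters constrain. The corresponding projection of $W_T$ is defined by $x\in X$ and by the local rules of the retained counters. Indeed, by (C1) any configuration obeying these rules extends to a point of $W_T$, with all other counters canonical. So the projection is an effective subshift, and it depends on only finitely many of the conditions $\sigma\in T$. As $W_T$ is the inverse limit of such projections, both claims follow.
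\end{proof}

\begin{proposition}\label{prop:neg}
If $W_T$ is a factor of an EDS, then $T$ has an infinite branch.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:A} there is a factor map onto $W_T$ from an effective Cantor action $Z$. Its first coordinate $\pi$ makes $(Z,\pi)$ a cover. Choose $n$ with $(Z,\pi,n)\in\mathcal I$, and let $f\colon Z\to\Cantor$ be the continuous map that reads $b_n(1)$. The coordinate $c_{n,m}$ is a counter over $(Z,\pi)$, so $f(Q_{n,m}(Z,\pi))\subset\Phi_\tau$ for $m\in M_\tau$. Let $Q_\tau\subset Z$ be the $(Z,\pi,n)$-coordinate of $\omega_\tau$. It is nonempty, and Lemma~\ref{lem:subseq}(1) gives $f(Q_\tau)\subset\Phi_\tau$.

Call $\tau$ \emph{live} if the bit $f_{|\tau|}$ vanishes on $Q_\tau$. The empty word is live. If $\tau$ is live, the definition of $\Phi_\tau$ shows that $\tau\in T^+$ and that $f_{|\tau|+1}$ vanishes on $Q_\tau$. The set $\{f_{|\tau|+1}=0\}$ is open, so by Lemma~\ref{lem:subseq}(2) it contains $Q_{\tau j}$ for large $j$. Thus every live word has a live child, and $T^+$ has an infinite branch.
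\end{proof}

\begin{proposition}\label{prop:pos}
If $T$ has an infinite branch, then $W_T$ is a factor of an EDS.
\end{proposition}

\begin{proof}
Let $(P_l)_{l\in\NN}$ be a uniformly decidable list of all eventually periodic subsets of $\NN$. In $\Sigma=\{0,1\}\times\Cantor$ consider the uniformly computable points $e_m=(0,(1_{P_l}(m))_{l\in\NN})$. Let $Z$ consist of all tuples $(x,(y_n),(c_{n,m,C}))$, where $n,m$ range over $\NN$ and $C$ ranges over the clopen neighbourhoods of $e_m$, such that:
\begin{itemize}
\item $x\in X$, each $c_{n,m,C}$ is an $(n,m)$-counter for $x$, and $y_n\colon\Gamma\to\Sigma$;
\item if $c_{n,m,C}$ rings at $g$, then $y_n(g)\in C$.
\end{itemize}
This is an r.e.\ family of local rules over a computable product of finite alphabets. Since $N$ is r.e., the pullback of $Z$ to $F$ is effectively closed. Hence $Z$ is an EDS.

Let $(a_j)_{j\in\NN}$ be a branch of $T$. Taking finite unions in Lemma~\ref{lem:subseq}(3), we find indices $l_i$ such that, for $m\in M_\tau$,
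\[m\in P_{l_i}\iff\tau_j<a_j\text{ for some }j<\min(i,|\tau|).\]
Define a continuous map $\theta\colon\Sigma\to\Cantor$ by $\theta(0,u)=(u_{l_i})_{i\in\NN}$ and $\theta(1,u)=u$. We claim that $\theta(e_m)\in\Phi_\tau$ for $m\in M_\tau$. Its bit $0$ vanishes, and its bits $|\tau|$ and $|\tau|+1$ agree. If bit $|\tau|$ vanishes, then $\tau$ dominates $a_0\cdots a_{|\tau|-1}$, so $\tau\in T^+$. This proves the claim, and so $C_m=\theta^{-1}(\Phi_\tau)$ is a clopen neighbourhood of $e_m$. Keeping $x$ and setting
\[c_{n,m}=c_{n,m,C_m},\qquad b_n=\theta\circ y_n\qquad(n\notin K,\ m\in M)\]
defines a continuous equivariant map $Z\to W_T$.

It remains to lift an arbitrary point $(x,(c_{n,m}),(b_n))$ of $W_T$. For $n\notin K$, put $y_n(g)=(1,b_n(g))$ and $c_{n,m,C_m}=c_{n,m}$ for $m\in M$. Take the other counters with this $n$ to be canonical; by (C1) they impose nothing. For $n\in K$, take all counters canonical. Put $y_n(g)=e_m$ if the $(n,m)$-counter rings at $g$, and choose $y_n(g)$ arbitrarily if none rings. This is well defined by (C2), and the result is a preimage in $Z$.
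\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The first assertion is Lemma~\ref{lem:weds} together with Propositions~\ref{prop:neg} and~\ref{prop:pos}. The trees with an infinite branch form a complete analytic set~\cite[Theorem 27.1]{Kechris}, so it suffices to check that the set of factors is analytic.

By Theorem~\ref{thm:A}, it is the union of the sets of factors of the countably many effective Cantor actions $Z$. The factors of $Z$ in $\mathcal S(\Gamma)$ form the image of the Polish space $C(Z,\Cantor)$ under the continuous map
\[f\longmapsto\{(f(g^{-1}z))_{g\in\Gamma}:z\in Z\},\]
so they form an analytic set. Finally, if $\Gamma$ is self-simulable, then by (E3) and Theorem~\ref{thm:A} the factors of SFTs are exactly the factors of effective dynamical systems.
\end{proof}

Every action of a finite group $G$ is a factor of the effective action on $G\times\Cantor$. The question from~\cite{BCR} therefore has the following answer.

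\begin{corollary}
For a finitely generated, recursively presented group, every WEDS is a factor of an EDS if and only if the group is finite.
\end{corollary}

The systems $W_T$ have infinite alphabets, and our argument does not show that any of them is a factor of an SFT on an amenable group. We leave that case open.

\begin{question}
For $d\geq1$, is the set of factors of $\ZZ^d$-SFTs a Borel subset of $\mathcal S(\ZZ^d)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} N.~Aubrun and M.~Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.}, 126:35--63, 2013.

\bibitem{BBSS} S.~Barbieri, K.~Blot, M.~Sablik, and V.~Salo. A geometric obstruction to self-simulation for groups. arXiv:2510.10291, 2025.

\bibitem{BCR} S.~Barbieri, N.~Carrasco-Vargas, and C.~Rojas. Effective dynamical systems beyond dimension zero and factors of SFTs. arXiv:2401.07973, 2024.

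\bibitem{BP} S.~Barbieri and L.~Poirier. A remark on inverse limits of effective subshifts. arXiv:2506.00183, 2025.

\bibitem{BS} S.~Barbieri and M.~Sablik. A generalization of the simulation theorem for semidirect products. \emph{Ergodic Theory Dynam. Systems}, 39(12):3185--3206, 2019.

\bibitem{BSS} S.~Barbieri, M.~Sablik, and V.~Salo. Self-simulable groups. arXiv:2104.05141, 2021.

\bibitem{Darbinyan} A.~Darbinyan. A robust family of residually finite groups; spectra of residual finiteness growth, computability properties, and other applications. With an appendix by A.~Darbinyan and E.~Rauzy. arXiv:2508.11973, 2025.

\bibitem{Dekker} J.~C.~E. Dekker. A theorem on hypersimple sets. \emph{Proc. Amer. Math. Soc.}, 5:791--796, 1954.

\bibitem{DRS} B.~Durand, A.~Romashchenko, and A.~Shen. Effective closed subshifts in 1D can be implemented in 2D. In \emph{Fields of Logic and Computation}, pages 208--226. Springer, 2010.

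\bibitem{Hall} P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc. (3)}, 4:419--436, 1954.

\bibitem{Hochman} M.~Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.}, 176(1):131--167, 2009.

\bibitem{HochmanUniv} M.~Hochman. A note on universality in multidimensional symbolic dynamics. arXiv:0901.3600, 2009.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KMN} H.~T. Koh, A.~Melnikov, and K.~M. Ng. Computable topological groups. arXiv:2209.04617, 2022.

\bibitem{Morozov} A.~S. Morozov. Once again on the Higman question. \emph{Algebra and Logic}, 39:78--83, 2000.

\bibitem{PZ} I.~Protasov and E.~Zelenyuk. \emph{Topologies on Groups Determined by Sequences}. VNTL Publishers, Lviv, 1999.

\end{thebibliography}

\end{document}
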